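\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[First integrals in reversible homoclinic tangles]{Symmetric homoclinic tangles in reversible systems have first integrals on sets of almost full entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth reversible vector fields with a $d$-parameter family of symmetric saddle periodic orbits and a strongly transverse symmetric homoclinic orbit. We prove that the tangle contains an invariant set on which the return map is conjugate to the product of a subshift of positive entropy and the identity on a $d$-dimensional ball. On this set the system has $d$ first integrals. We also prove a persistence theorem: after a reversible perturbation of size $\eps$, first integrals survive on a part of a symmetric hyperbolic set that carries all but $O(\eps^2)$ of its entropy. The exponent $2$ is optimal.
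\end{abstract}

\maketitle

\section{Introduction}

The theorem of Smale and Shilnikov \cite{sma,shi} describes the orbits near a transverse homoclinic orbit by a shift. In a Hamiltonian system this description comes with a parameter. Each nearby energy level contains its own copy of the shift, so the return map is the product of a shift and the identity map of an interval of energies.

Reversible systems share much of the geometry behind this picture. Symmetric periodic orbits come in families \cite{dev}, and so do their symmetric homoclinic orbits. But there is in general no first integral, and orbits drift along the family. Homburg and Lamb \cite{hl} showed that the resulting dynamics is not $C^1$ structurally stable. Homburg, Lamb and Turaev \cite{hlt} proved that, for one-parameter families, the orbits that do not drift away still carry positive topological entropy. They left open the case of several parameters, and they pointed out that a subshift of finite type need not be present.

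In this paper we show that the Hamiltonian picture itself survives, provided one passes to a subshift. On this subshift, whose entropy is almost as large as possible, the drift cancels for all initial values of the central coordinates at once. The system then has as many first integrals as the family has parameters. This is new already for one parameter.\\

We now fix the setting. Smooth means $C^\infty$. Take a smooth vector field on a manifold of dimension $2n+d+1$, with $n,d\ge1$, that is reversible with respect to a smooth involution $R$ with $\dim\Fix R=n+d$. The case $d=1$ is that of \cite{hlt}. Let $\gamma_a$, with $a$ near $0\in\R^d$, be a smooth family of symmetric periodic orbits, passing through an embedded family of points $p_a\in\Fix R$. Assume that $\gamma_0$ has $n$ multipliers inside and $n$ multipliers outside the unit circle.

Suppose that the unstable manifold $V^u(\gamma_0)$ meets $\Fix R$ at a point $q_0\notin\gamma_0$. The orbit $\eta_0$ of $q_0$ is then homoclinic to $\gamma_0$. We assume that it is \emph{strongly transverse}: at $q_0$, the manifold $V^u(\gamma_0)$ is transverse to the stable manifold $\bigcup_aV^s(\gamma_a)$ of the family. This is the form in which transversality is used in \cite[Section~3]{hlt}.

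Choose small disjoint symmetric cross sections $S_0\ni p_0$ and $S_1\ni q_0$. Let $\Pi$ be the first return map to $S=S_0\cup S_1$ along orbits near $\gamma_0\cup\eta_0$. Write $\Sigma_T\subset\{0,1\}^\Z$ for the sequences in which any two symbols $1$ are at least $T$ apart, $\sigma$ for the left shift, $(\mathcal R\omega)_i=\omega_{-i}$ for the reversal, and $h$ for topological entropy. In the Hamiltonian case, for large $T$, every itinerary in $\Sigma_T$ occurs on every nearby energy level.

\begin{theorem}\label{t:tangle}
Fix $k\ge1$, $0<\beta<1$ and a neighbourhood $\mathcal U$ of $\gamma_0\cup\eta_0$. There is a closed ball $B$ about $0\in\R^d$ such that for every large even $T$ there are a subshift $X=\mathcal RX\subset\Sigma_T$ with
\[
h(X)\ge\beta\,h(\Sigma_T)>0
\]
and a topological embedding $\Theta:X\times B\to S$ with the following properties.
\begin{enumerate}[(i)]
\item $\Pi\,\Theta(\omega,a)=\Theta(\sigma\omega,a)$ and $R\,\Theta(\omega,a)=\Theta(\mathcal R\omega,a)$.
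\item $\Theta(\omega,a)\in S_{\omega_0}$, and the flow orbit of this point lies in $\mathcal U$.
\item Each $\Theta(\omega,\cdot)$ is a $C^k$ embedding, and it depends continuously on $\omega$ in the $C^k$ topology.
\item $\Theta(0^\infty,a)=p_a$, and every orbit in $X$ accumulates on the constant sequence $0^\infty$.
\end{enumerate}
\end{theorem}

So each periodic orbit $\gamma_a$ lies in a compact invariant set $K_a$ of positive entropy, made of the flow orbits through $\Theta(X\times\{a\})$. These sets are pairwise disjoint and mutually orbit equivalent, and $a$ is a continuous $\R^d$-valued first integral on their union. Along the discs $\Theta(\omega,B)$ the derivatives of all iterates of $\Pi$ are uniformly bounded, so all $d$ central Lyapunov exponents vanish. No genericity is assumed. One consequence is positive entropy for every $d$, as asked at the end of the introduction of \cite{hlt}.

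The same mechanism gives a persistence theorem. Let $R$ be a smooth involution of a manifold, and let $\Pi_0$ be a smooth diffeomorphism between open subsets with $R\Pi_0R=\Pi_0^{-1}$. Let $I$ be a smooth submersion to $\R^d$ with $I\circ\Pi_0=I=I\circ R$. Let $\Lambda$ be an infinite, compact, topologically mixing, locally maximal hyperbolic set for the restriction of $\Pi_0$ to $\{I=0\}$. Assume that $R\Lambda=\Lambda$ and $\Lambda\cap\Fix R\ne\emptyset$. For example, $\Lambda$ may be a symmetric horseshoe in an energy level, or a whole level set on which $\Pi_0$ is Anosov.

\begin{theorem}\label{t:kam}
Fix $k\ge1$ and a neighbourhood of $\Lambda$. There are constants $c,C>0$ and a closed ball $B$ about $0\in\R^d$ with the following property. Let $\Pi$ be a smooth $R$-reversible map whose $C^{k+7d+5}$ distance to $\Pi_0$ on this neighbourhood is at most $\eps$, and let $0<C\eps\le\delta\le c$. Then there are a compact set $X\subset\Lambda$, invariant under $\Pi_0$ and $R$, and a topological embedding $\Theta$ of $X\times B$, of class $C^k$ in $a\in B$, such that
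\begin{gather*}
\Pi\,\Theta(x,a)=\Theta(\Pi_0x,a),\qquad R\,\Theta(x,a)=\Theta(Rx,a),\\
\|I\circ\Theta(x,\cdot)-\id\|_{C^k(B)}\le\delta,
\end{gather*}
and
\[
h(\Pi_0|_X)\ \ge\ h(\Pi_0|_\Lambda)-C\,(\eps/\delta)^2 .
\]
The order $(\eps/\delta)^2$ of the loss of entropy cannot be improved.
\end{theorem}

Reversible KAM theory \cite{sev} says that quasi-periodic motions survive reversible perturbations on a set of almost full measure. Theorem~\ref{t:kam} is a counterpart for hyperbolic motions, with entropy in place of measure. No values of the integrals are excluded: one set $X$ serves for all $a\in B$. Reversibility is essential, since a perturbation that adds a small constant to $I$ at each step leaves no invariant set. Transversally to the discs we obtain only continuity of the first integrals, and we have not tried to minimise the number of derivatives.

Both proofs reduce the dynamics to a skew product $(\omega,z)\mapsto(\sigma\omega,f_\omega(z))$ and solve the equation $f_\omega=H_{\sigma\omega}\circ H_\omega^{-1}$ on a subshift. On the whole shift this equation is the subject of Liv\v sic theory \cite{akl}, and every periodic orbit gives an obstruction. Our starting point is a fact used in \cite{hlt}: reversing a homoclinic itinerary inverts its scattering map. Hence, if two words have nearly the same scattering map, the first followed by the reverse of the second has a scattering map near the identity. We repeat this doubling indefinitely. At the $j$-th stage the number of words is exponential in $2^j$. Because the scattering maps are smooth, they fall into only $\exp(C2^{j/2})$ classes at the required precision. Keeping the largest class costs a summable amount of entropy.

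The closest constructions that we know are those of Bochi, Bonatti and D\'iaz \cite{bbd1,bbd2}. Under open conditions, they find sets of positive entropy with vanishing central exponents by steering an orbit at all time scales. Here a whole diffeomorphism has to be controlled, and no steering is assumed to be available. The pigeonhole step is in the spirit of the partial colouring method of discrepancy theory \cite{beck,spe}. We also use the covering estimate of Kolmogorov and Tikhomirov \cite{kt} and Gordin's martingale decomposition \cite{gor}.

Theorem~\ref{t:tangle} bears on the applications discussed in \cite{hlt}. For stationary reaction-diffusion equations with such a tangle, every periodic pattern $\gamma_a$ with $a\in B$ is accompanied by the same family of spatially chaotic patterns. For a reversible mechanical system with $m$ linear nonholonomic constraints, restricted to an energy level, a dimension count gives $d=m$. A strongly transverse symmetric tangle thus yields $m$ further first integrals on a chaotic set.

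\section{First integrals on a subshift}

In this section we prove both theorems. The reduction to a skew product is stated first and proved in Sections~\ref{s:nf} and~\ref{s:cl}. Throughout we put
\[
s=k+1,\qquad r=s+6d,\qquad \ell=r+d+3=k+7d+4 .
\]

\subsection{Invariant laminations}

Consider a finite directed graph with an involution $*$ of its vertices and edges that reverses the direction of the edges. Let $\Sigma$ be the space of bi-infinite edge paths. For a finite path $w=w_0\cdots w_{L-1}$ put $w^*=w_{L-1}^*\cdots w_0^*$, and for $\omega\in\Sigma$ put $(\omega^*)_i=\omega_{-1-i}^*$. We assume that there is an edge $0=0^*$ from a vertex $o$ to itself. A \emph{loop} is a finite path from $o$ to $o$.

For a $\Z^d$-periodic function $u$ on $\R^d$, let $\|u\|_t=\max_{i\le t}\sup\|D^iu\|$. For a map $\phi=\id+u$ of $\R^d$ with $u$ periodic, write $|\phi|_t=\|u\|_t$. We often omit the composition sign. A family $(f_\omega)_{\omega\in\Sigma}$ of such maps is a \emph{reversible cocycle of class} $(t,\eps,\theta)$, where $0<\theta<1$, if
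\begin{gather*}
f_{(\sigma\omega)^*}=f_\omega^{-1},\qquad |f_\omega|_t\le\eps,\\
\|f_\omega-f_{\omega'}\|_t\le\eps\theta^l\quad\text{whenever } l\ge1\text{ and }\omega_i=\omega_i'\text{ for }|i|<l .
\end{gather*}
We always take $\eps$ small. Then $f_{0^\infty}=\id$. Indeed, $f_{0^\infty}=\id+u$ is an involution, so $2|u(z)|=|u(z)-u(z+u(z))|\le\eps|u(z)|$.

A \emph{model} for $\Pi$ over $\Sigma$ consists of a reversible cocycle, a radius $b>0$, and $C^k$ embeddings $E_\omega$ of $\{|z|\le b\}$, continuous in $\omega$ in the $C^k$ topology, such that $RE_\omega=E_{\omega^*}$ and
\begin{equation}\label{e:model}
\Pi E_\omega(z)=E_{\sigma\omega}(f_\omega(z))\qquad\text{if }|z|,|f_\omega(z)|\le b .
\end{equation}

For $T=2N$, take the graph formed by the edge $0$ and a cycle
\[
o=v_{-N}\to v_{-N+1}\to\cdots\to v_{N-1}\to v_N=o,\qquad v_i^*=v_{-i}.
\]
Marking the visits to $v_0$ by the symbol $1$ identifies its path space with $\Sigma_T$, and $*$ with $\mathcal R$.

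\begin{proposition}\label{p:model1}
In the setting of Theorem~\ref{t:tangle} there are $b,C,\theta$ such that, for all large even $T$, the map $\Pi$ has a model over $\Sigma_T$ with radius $b$ and a cocycle of class $(\ell,CT^{-3},\theta)$. Moreover $E_{0^\infty}(z)=p_z$, the image of $E_\omega$ lies in $S_{\omega_0}$, and the flow segments from this image to its first return lie in $\mathcal U$.
\end{proposition}

\begin{proposition}\label{p:model2}
In the setting of Theorem~\ref{t:kam}, let $\pi:\Sigma\to\Lambda$ be H\"older continuous with $\pi\sigma=\Pi_0\pi$ and $\pi(\omega^*)=R\pi(\omega)$, and let $\nu>0$. There are $b,C,\theta$ such that, for small $\eps$, the map $\Pi$ has a model over $\Sigma$ with radius $b$ and a cocycle of class $(\ell,C\eps,\theta)$. The maps $E_\omega$ and $f_\omega$ depend only on $\pi(\omega)$. The $E_\omega$ are uniformly bounded in $C^k$, and
\[
I(E_\omega(z))=z,\qquad \mathrm{dist}(E_\omega(z),\pi(\omega))\le\nu .
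\]
\end{proposition}

\subsection{Compositions of fiber maps}

\begin{lemma}\label{l:comp}
For $t\ge1$ there is $C=C(t,d)$ such that:
\begin{enumerate}[(a)]
\item If $|\phi|_1,|\chi|_1\le1$, then $|\phi\chi|_t\le(1+C|\phi|_1+C|\chi|_1)(|\phi|_t+|\chi|_t)$.
\item If $|\phi|_t,|\chi|_t\le1$, then $|\phi\chi|_t\le|\phi|_t+C|\chi|_t$. If $|\phi|_t\le\frac12$, then $|\phi^{-1}|_t\le C|\phi|_t$.
\item $\|u\circ\chi\|_t\le C(1+|\chi|_t)^t\|u\|_t$. If $|\chi|_t,|\chi'|_t\le1$, then
$\|u\circ\chi-u\circ\chi'\|_t\le C\|u\|_{t+1}\|\chi-\chi'\|_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (b) and (c) follow from the chain rule and the mean value theorem. For (a), write $\phi=\id+u$ and $\chi=\id+v$, so that $\phi\chi-\id=v+u\circ\chi$. The leading term of $D^i(u\circ\chi)$ has norm at most $(1+|\chi|_1)^i\|u\|_t$. Every other term is bounded by a constant times a product of $j\ge2$ derivatives of $u$ and $v$, with orders $a_1,\dots,a_j\ge1$ satisfying $\sum(a_l-1)=i-1$. Interpolating each factor between $C^1$ and $C^i$ bounds this product by $C(|\phi|_1+|\chi|_1)^{j-1}(|\phi|_i+|\chi|_i)$.
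\end{proof}

The \emph{partial products} of a sequence $(\phi_i)$ are the maps $\phi_j\phi_{j-1}\cdots\phi_i$.

\begin{lemma}\label{l:pert}
For $t\ge1$ there is $C_1=C_1(t,d)$ with the following property. Let $(\phi_i)$ and $(\phi_i')$ be finite sequences with $|\phi_i|_t,|\phi_i'|_t\le1$, and put $\Delta=\sum_i\|\phi_i-\phi_i'\|_t$. Suppose that all partial products of $(\phi_i)$ satisfy $|\cdot|_{t+1}\le A$, where $A\ge1$ and $C_1A^{t+1}\Delta\le1$. Then corresponding partial products of the two sequences differ by at most $C_1A^{t+1}\Delta$ in $C^t$.
\end{lemma}

\begin{proof}
We use induction on the number of factors. The difference is a telescoping sum of terms $(\alpha\phi_i'-\alpha\phi_i)\circ\chi$. Here $\alpha$ is a partial product of the first sequence, and $\chi$ is a shorter partial product of the second; either may be empty. By induction $|\chi|_t\le A+1$. By Lemma~\ref{l:comp}(c) the term has norm at most $CA^{t+1}\|\phi_i-\phi_i'\|_t$.
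\end{proof}

Comparison with a sequence of identity maps gives a useful special case:
\begin{equation}\label{e:sum}
\text{if }\textstyle\sum_i|\phi_i|_t\text{ is small, all partial products have }|\cdot|_t\le C_1\sum_i|\phi_i|_t .
\end{equation}

\subsection{Scattering maps}

Fix a reversible cocycle of class $(r+1,\eps,\theta)$. For a loop $w$ of length $L$, let $[w]$ be the sequence that has $w$ at the positions $0,\dots,L-1$ and the edge $0$ elsewhere. We call $(f_{\sigma^i[w]})_{i\in\Z}$ the \emph{fiber sequence} of $w$. Its terms tend to the identity exponentially fast in $C^{r+1}$ as $|i|\to\infty$. By \eqref{e:sum} and Lemma~\ref{l:comp}(c), the limits
\[
P_i(w)=\lim_{l\to\infty}f_{\sigma^{i-1}[w]}\cdots f_{\sigma^{-l}[w]},\qquad
\psi_w=\lim_{i\to\infty}P_i(w)
\]
exist in $C^r$. The map $\psi_w$ is the scattering map of the homoclinic leaf $[w]$; compare \cite{dls,hlt}. The fiber sequence of $w^*$ consists of the inverses of the terms for $w$, in the opposite order. Therefore
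\begin{equation}\label{e:rev}
\psi_{w^*}=\psi_w^{-1},\qquad P_{L-i}(w^*)=P_i(w)\,\psi_w^{-1}.
\end{equation}

Call $w$ \emph{$\delta$-small} if, for every $\omega$ with $\omega_0\cdots\omega_{L-1}=w$, all partial products of $f_\omega,\dots,f_{\sigma^{L-1}\omega}$ satisfy $|\cdot|_{r+1}\le\delta$.

\subsection{Cancellation of the drift}

The next proposition is the core of the paper. Its constants do not depend on the graph or on $L$.

\begin{proposition}\label{p:main}
There are $c,C>0$, depending only on $k,d,\theta$, with the following property. Let $\eps\le\delta\le c$. Let $W=W^*$ be a nonempty set of $\delta$-small loops of length $L$ with $0^L\notin W$. Then there is a subshift $X=X^*\subset\Sigma$ with
\[
h(X)\ge\frac{\log\#W-C}{L+C},
\]
in which every forward orbit accumulates on $0^\infty$. There are maps $H_\omega$, $\omega\in X$, continuous in $\omega$ in the $C^k$ topology, with
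\[
H_{\sigma\omega}=f_\omega H_\omega,\qquad H_{\omega^*}=H_\omega,\qquad H_{0^\infty}=\id,\qquad |H_\omega|_k\le C\delta .
\]
\end{proposition}

\begin{proof}
Consider any sequence made of words from $W$ and runs of zeros. At a position in a run at distance $l$ from the nearest word, the fiber map has $|\cdot|_{r+1}\le\eps\theta^l$. By \eqref{e:sum}, partial products within a run have $|\cdot|_{r+1}\le C\eps$. Hence there is $\delta_0=C_0\delta$, with $C_0\ge1$, that bounds in $C^{r+1}$ all partial products lying within one word and the runs adjacent to it. Put
\[
\delta_j=2^{-j}\delta_0,\qquad m_j=K(j+1),
\]
where the integer $K$ is fixed below.

\medskip
\noindent\emph{Step 1: doubling.}
We construct sets $W_j=W_j^*$ of loops of length $L_j$, starting from $W_0=W$, by
\begin{equation}\label{e:W}
W_{j+1}=\{\,w\,0^{2m_j}\,w'^*\;;\;w,w'\in V_j\,\}
\end{equation}
for suitable nonempty subsets $V_j\subset W_j$. Let
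\[
A_j=\max_{w\in W_j}|\psi_w|_r,\qquad p_j=\sup_{w\in W_j,\ i\in\Z}|P_i(w)|_s .
\]
Thus $A_0,p_0\le\delta_0$. We prove by induction that
\begin{equation}\label{e:low}
|\psi_w|_s\le\delta_j\qquad(w\in W_j)
\end{equation}
and that
\begin{equation}\label{e:rec}
A_{j+1}\le2(1+C\delta_j)A_j+\tfrac14\delta_j,\qquad p_{j+1}\le p_j+C\delta_j .
\end{equation}
For small $\delta$, the recursions up to level $j$ give
\begin{equation}\label{e:high}
A_j\le2^{j+1}\delta_0,\qquad p_j\le C\delta_0 .
\end{equation}

Assume that the construction has reached level $j$. We first need a rough bound on one more derivative. A partial product of the fiber sequence of $w\in W_j$ has the form $P_{i'}(w)P_i(w)^{-1}$. So it satisfies
\begin{equation}\label{e:partial}
|\cdot|_s\le C\delta_0\le1 .
\end{equation}
The sequence $[w]$ consists of $2^j$ words from $W$ and $2^j+1$ runs of zeros. A partial product therefore splits into at most $2^{j+2}$ pieces with $|\cdot|_{r+1}\le\delta_0$. Group the pieces in consecutive pairs, $j+2$ times over, and apply Lemma~\ref{l:comp}(a) each time, as \eqref{e:partial} permits. We find that all partial products have $|\cdot|_{r+1}\le Q^{j+2}$, with $Q=Q(r,d)\ge1$.

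Take $w,w'\in W_j$, and put $w_+=w\,0^{2m_j}w'^*$ and $i_0=L_j+m_j$. Truncate the fiber sequences of $w$ and $w'^*$ far out on both sides and place the second after the first. The partial products of this juxtaposition have $|\cdot|_{r+1}\le Q^{j+3}$. Compare it with the truncated fiber sequence of $w_+$, in which we insert identity maps at the position $i_0$ to make the lengths equal.

For $i<i_0$, the sequences $\sigma^i[w_+]$ and $\sigma^i[w]$ agree at all positions $l$ with $|l|<m_j+i_0-i$. The corresponding statement holds to the right of $i_0$, with $w'^*$ in place of $w$. The terms matched with the inserted identities lie at distance more than $m_j$ from their words. So the sum of the $C^r$ distances between matching terms is at most $C\eps\theta^{m_j}$. Fix $K=K(k,d,\theta)$ so large that
\[
C_1Q^{(j+3)(r+1)}\,C\eps\,\theta^{K(j+1)}\le\tfrac14\delta_j\qquad\text{for all }j\ge0 .
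\]
Apply Lemma~\ref{l:pert} with $t=r$, remove the truncation, and use \eqref{e:rev}. With $\approx$ denoting an error of at most $\frac14\delta_j$ in $C^r$, we obtain
\begin{equation}\label{e:glue}
\begin{aligned}
\psi_{w_+}&\approx\psi_{w'^*}\psi_w=\psi_{w'}^{-1}\psi_w,\\
P_i(w_+)&\approx P_i(w)&&(i\le i_0),\\
P_i(w_+)&\approx P_{i-L_j-2m_j}(w'^*)\,\psi_w&&(i\ge i_0).
\end{aligned}
\end{equation}
Since $w'^*\in W_j$, Lemma~\ref{l:comp}(a),(b) and \eqref{e:low} now give \eqref{e:rec}, for any choice of $V_j$.

We choose $V_j$ to obtain \eqref{e:low} at level $j+1$. By \cite{kt}, for $0<\rho\le A$ the set of periodic functions with $\|u\|_r\le A$ can be partitioned into at most
\[
\exp\big(C(A/\rho)^{d/(r-s)}\big)
\]
sets of $C^s$ diameter at most $\rho$. Take $A=2^{j+1}\delta_0$ and $\rho=c_14^{-j}\delta_0$, with $c_1$ a small constant. As $r-s=6d$, the number of sets is at most $\exp(C2^{j/2})$. So there is $V_j\subset W_j$ with
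\begin{equation}\label{e:count}
\#V_j\ge e^{-C2^{j/2}}\#W_j,\qquad\|\psi_w-\psi_{w'}\|_s\le\rho\quad(w,w'\in V_j).
\end{equation}
For $w,w'\in V_j$, Lemma~\ref{l:comp}(c) and \eqref{e:high} give
\[
|\psi_{w'}^{-1}\psi_w|_s=\|\psi_{w'^*}\psi_w-\psi_{w'^*}\psi_{w'}\|_s\le C(1+A_j)\rho\le\tfrac14\delta_j
\]
if $c_1$ is small. By \eqref{e:glue}, $|\psi_{w_+}|_s\le\delta_{j+1}$. The set \eqref{e:W} is invariant under $*$, and the induction is complete.

\medskip
\noindent\emph{Step 2: the subshift.}
We have $\#W_{j+1}=(\#V_j)^2$ and $L_{j+1}=2L_j+2m_j$. By \eqref{e:count},
\[
2^{-j}\log\#W_j\ge\log\#W-C\sum_{i\ge0}2^{-i/2},\qquad 2^{-j}L_j\le L+4K .
\]
Let $X_J$ be the closure of $\{\sigma^i[w]\;;\;i\in\Z,\ w\in W_j,\ j\ge J\}$, and put $X=\bigcap_JX_J$. Each $X_J$ contains at least $\#W_j$ words of length $L_j$ for every $j\ge J$, so it satisfies the stated entropy bound. The entropy of a decreasing intersection of subshifts is the limit of the entropies. Hence $X$ satisfies the bound as well. Clearly $X^*=X$.

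Call a position $i$ \emph{$N$-quiet} for $\omega$ if $\omega_l=0$ for $|l-i|\le N$. Given $N$, choose $J$ with $m_J>N$. For $w\in W_j$ with $j\ge J$, the sequence $[w]$ consists of words of length $L_J$ separated by at least $2m_J$ zeros. Its $N$-quiet positions thus occur with gaps bounded independently of $j$ and $w$. The same then holds for every $\omega\in X$. In particular, every forward orbit in $X$ accumulates on $0^\infty$.

\medskip
\noindent\emph{Step 3: the maps $H_\omega$.}
Let $\mu_j(N)$ be the supremum of $|P_i(w)|_s$ over $w\in W_j$ and the $N$-quiet positions $i$ of $[w]$. A position that is $N$-quiet for $[w_+]$ remains so when either half of $w_+$ is replaced by zeros. So \eqref{e:glue} and Lemma~\ref{l:comp}(b) give
\[
\mu_{j+1}(N)\le\mu_j(N)+C\delta_j .
\]
Fix $J$. Every $w\in W_J$ contains an edge other than $0$, so its $N$-quiet positions are at distance at least $N-L_J$ from the word. There $P_i(w)$ is close to $\id$ or to $\psi_w$. Thus $\limsup_{N\to\infty}\mu_J(N)\le\delta_J$, and there is $N_J$ with
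\begin{equation}\label{e:quiet}
\mu_j(N_J)\le C\delta_J\qquad\text{for all }j\ge J .
\end{equation}

Every $\omega\in X$ is a limit of sequences $\sigma^{i_t}[w_t]$ with $w_t\in W_{j_t}$ and $j_t\to\infty$. We claim that
\[
H_\omega=\lim_{t\to\infty}P_{i_t}(w_t)
\]
exists in $C^k$ and depends only on $\omega$. Given $J$, choose $l\ge0$ such that $-l$ is $N_J$-quiet for $\omega$. For large $t$ the position $i_t-l$ is $N_J$-quiet for $[w_t]$. Write $P_{i_t}(w_t)=\alpha_tP_{i_t-l}(w_t)$. The partial product $\alpha_t$ converges in $C^k$ to $f_{\sigma^{-1}\omega}\cdots f_{\sigma^{-l}\omega}$, and $|\alpha_t|_{k+1}\le1$ by \eqref{e:partial}. Lemma~\ref{l:comp}(c) and \eqref{e:quiet} give
\[
\limsup_{t\to\infty}\|P_{i_t}(w_t)-f_{\sigma^{-1}\omega}\cdots f_{\sigma^{-l}\omega}\|_k\le C\delta_J ,
\]
with $C$ independent of $J$ and $l$. As $J$ is arbitrary, the claim follows. We also get
\[
\|H_\omega-f_{\sigma^{-1}\omega}\cdots f_{\sigma^{-l}\omega}\|_k\le C\delta_J .
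\]
The same $l$ serves for all points of $X$ near $\omega$, so $H$ is continuous. Taking $l=0$ shows that $H_{0^\infty}=\id$. The remaining assertions follow by passing to the limit in $P_{i+1}(w)=f_{\sigma^i[w]}P_i(w)$, in \eqref{e:high}, and in \eqref{e:rev}, where $\psi_{w_t}\to\id$ by \eqref{e:low}.
\end{proof}

\subsection{Diffusion along the fibers}

By \eqref{e:sum}, all loops of length up to a small multiple of $\delta/\eps$ are $\delta$-small. For the sharp bound in Theorem~\ref{t:kam} we need loops of length $(\delta/\eps)^2$. Reversibility provides them, because it makes the mean drift vanish to first order.

\begin{proposition}\label{p:diff}
Suppose that $\Sigma$ is mixing with entropy $h>0$. There are $c,C>0$, depending only on the graph and on $k,d,\theta$, with the following property. For a reversible cocycle of class $(\ell,\eps,\theta)$ and $C\eps\le\delta\le c$, there is a set $W=W^*$ of $\delta$-small loops of a common length $L$ with
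\[
0^L\notin W,\qquad L\ge c(\delta/\eps)^2,\qquad\#W\ge ce^{hL}.
\]
\end{proposition}

\begin{proof}
It suffices to find $C\delta$-small loops, since we can then rescale $\delta$. Let $\mu$ be the measure of maximal entropy. It is a mixing Markov measure, and cylinders of length $N$ have measure at most $Ce^{-hN}$. By uniqueness it is invariant under $*$.

Put $v_\omega=f_\omega-\id$ and $\bar v=\int v_\omega\,d\mu$. Reversibility and Lemma~\ref{l:comp} give $v_{(\sigma\omega)^*}=-v_\omega+O(\eps^2)$ in $C^{\ell-1}$. Hence $\|\bar v\|_{\ell-1}\le C\eps^2$.

Let $\E_i$ be conditional expectation given $(\omega_l)_{l\le i}$, and put $u_i=v_{\sigma^i\omega}-\bar v$. Following \cite{gor}, define
\[
\zeta_\omega=\sum_{i\in\Z}(\E_0u_i-\E_{-1}u_i),\qquad
U_\omega=\sum_{i\ge0}\E_{-1}u_i-\sum_{i<0}(u_i-\E_{-1}u_i).
\]
The terms are $O(\eps)$ in $C^\ell$ and decay exponentially in $|i|$. For $i<0$ this follows from the H\"older condition, and for $i\ge0$ from this condition and the exponential mixing of the Markov chain. Thus $\|\zeta_\omega\|_\ell,\|U_\omega\|_\ell\le C\eps$. Moreover $\zeta_\omega$ depends only on $(\omega_l)_{l\le0}$, and
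\[
\E_{-1}\zeta=0,\qquad v_\omega-\bar v=\zeta_\omega+U_\omega-U_{\sigma\omega}.
\]
With $\chi_\omega=\id+U_\omega$ we obtain
\begin{equation}\label{e:conj}
\chi_{\sigma\omega}f_\omega\chi_\omega^{-1}=\id+\zeta_\omega+O(\eps^2)\quad\text{in }C^{\ell-1}.
\end{equation}

Define periodic functions $Y_i$ by $Y_0=0$ and
\[
Y_{i+1}=Y_i+\zeta_{\sigma^i\omega}\circ(\id+Y_i).
\]
So $\id+Y_i$ is the composition of the first $i$ of the maps $\id+\zeta_{\sigma^l\omega}$, $l\ge0$. As $Y_i$ depends only on $(\omega_l)_{l<i}$, the increments have zero conditional expectation. We work in the Sobolev space $H^\ell(\R^d/\Z^d)$. If $\|Y\|_{H^\ell}\le1$, then
\[
\|\zeta\circ(\id+Y)\|_{H^\ell}\le C\|\zeta\|_\ell .
\]
Indeed, each term given by the chain rule contains at most one derivative of $Y$ of order above $\ell/2$. The other derivatives are bounded by the Sobolev inequality, since $\ell>d$.

Let $\tau$ be the first time at which $\|Y_i\|_{H^\ell}>\delta$. The stopped process is a martingale in a Hilbert space with increments at most $C\eps$. Its increments are orthogonal, so
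\[
\delta^2\,\mu(\tau\le N)\le\E\|Y_{\min(N,\tau)}\|^2_{H^\ell}\le CN\eps^2 .
\]
Take $N=\lfloor c(\delta/\eps)^2\rfloor$ with $c$ so small that $\mu(\tau>N)\ge\frac12$.

Suppose $\tau(\omega)>N$. Since $H^\ell\subset C^{r+3}$, all partial products of the maps $\id+\zeta_{\sigma^i\omega}$, $0\le i<N$, have $|\cdot|_{r+3}\le C\delta$. Apply Lemma~\ref{l:pert} to \eqref{e:conj}, with $t=r+2$ and $\Delta\le CN\eps^2\le C\delta^2$, and undo the conjugation. It follows that all partial products of $f_\omega,\dots,f_{\sigma^{N-1}\omega}$ have $|\cdot|_{r+2}\le C\delta$.

Such sequences $\omega$ provide at least $ce^{hN}$ words $\omega_0\cdots\omega_{N-1}$. Choose $N_0$ such that any two vertices are joined by a path of length $N_0$, and extend each word on both sides to a loop of length $L=N+2N_0$. Place this loop in an arbitrary sequence. The fiber maps along it differ from the previous ones, padded by $2N_0$ identity maps, by a total of at most $C\eps$. By Lemma~\ref{l:pert} with $t=r+1$, the loop is $C\delta$-small. Its reverse is $C\delta$-small too, since reversal inverts partial products. We add the reversed loops and discard $0^L$, which is harmless as $N$ is large.
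\end{proof}

\subsection{Conclusion}

Suppose that we have a model, together with $X$ and $H$ from Proposition~\ref{p:main} such that $|H_\omega|_k\le\min(b,1)/2$. Put $B=\{|a|\le b/2\}$ and
\begin{equation}\label{e:Theta}
\Theta(\omega,a)=E_\omega(H_\omega(a)).
\end{equation}
By \eqref{e:model},
\[
\Pi\,\Theta(\omega,a)=\Theta(\sigma\omega,a),\qquad R\,\Theta(\omega,a)=\Theta(\omega^*,a).
\]
Each $\Theta(\omega,\cdot)$ is a $C^k$ embedding that depends continuously on $\omega$.

\begin{proof}[Proof of Theorem~\ref{t:tangle}]
Use the model of Proposition~\ref{p:model1}. Let $W$ consist of all loops of length $L=T^2$ other than $0^L$. By \eqref{e:sum} they are $\delta$-small with $\delta=C/T$, so Proposition~\ref{p:main} applies for large $T$.

Put $h_T=h(\Sigma_T)$. Then $e^{h_T}$ is the root $x>1$ of $x^T=x^{T-1}+1$, and so $h_T>(\log2)/T$. The number $u_i$ of loops of length $i$ equals $1$ for $0\le i<T$ and satisfies $u_i=u_{i-1}+u_{i-T}$. By induction $u_L\ge e^{h_T(L-T)}$. Hence
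\[
\frac{h(X)}{h_T}\ge\frac{T^2-T-C/h_T}{T^2+C}\longrightarrow1\qquad(T\to\infty).
\]
The point $\Theta(\omega,a)$ determines $\omega$ through the sections that its orbit visits, and then it determines $a$. So $\Theta$ is a continuous injection of a compact space. The other assertions are contained in Propositions~\ref{p:model1} and~\ref{p:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kam}]
We first construct a symmetric coding. Take a Markov partition $\mathcal P$ of $\Lambda$ with small diameter. Then $R\mathcal P$ is a Markov partition as well. Their common refinement, formed by the closures of the nonempty intersections of interiors, is an $R$-invariant Markov partition. Its transition graph carries an involution $*$ induced by $R$.

We use the following facts from \cite{bow70,bow75}. The path space $\Sigma$ is mixing. The coding $\pi:\Sigma\to\Lambda$ is H\"older, onto and boundedly finite-to-one, so it preserves the entropy of subshifts. A point has only one code if its orbit avoids the boundary $\partial=\partial^s\cup\partial^u$ of the partition. The sets $\partial^s$ and $\partial^u$ are closed and nowhere dense in $\Lambda$, and they are forward and backward invariant, respectively.

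Take $y\in\Lambda$ with a dense forward orbit, close to a point of $\Lambda\cap\Fix R$. The point $W^s_{\rm loc}(y)\cap W^u_{\rm loc}(Ry)$ of $\Lambda$ is fixed by $R$. Its forward and backward orbits are dense, so it is not in $\partial$. The rectangle containing it is therefore a vertex $o=o^*$.

Choose a loop $w$ at $o$ such that the periodic orbit of $p=\pi((ww^*)^\infty)$ is not contained in $\partial$. This orbit then avoids $\partial$, so $p$ has a unique code. Let $N$ be its minimal period. The first $N$ edges of the code form a loop equal to its own reverse.

Suppose first that $N=1$. This loop is the edge $0$. Propositions~\ref{p:model2}, \ref{p:diff} and~\ref{p:main}, applied with $\delta$ divided by a suitable constant, give a subshift $X'\subset\Sigma$ and maps $H_\omega$ with $|H_\omega|_k\le\delta$ and
\[
h(X')\ge\frac{h(\Sigma)L-C}{L+C}\ge h(\Sigma)-C(\eps/\delta)^2 .
\]
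Put $X=\pi(X')$. We check that \eqref{e:Theta} descends to $X\times B$. Let $\omega,\omega'\in X'$ have the same image under $\pi$. The fiber maps along their orbits coincide, so $H_{\sigma^i\omega}^{-1}H_{\sigma^i\omega'}$ does not depend on $i$. Along a sequence of times, $\sigma^i\omega\to0^\infty$. As $p$ has a unique code, $\sigma^i\omega'\to0^\infty$ along the same times. Hence $H_\omega=H_{\omega'}$, as required.

We have $I\circ\Theta(\pi\omega,\cdot)=H_\omega$. Choose $\nu$ less than half an expansivity constant of $\Lambda$. If $\Theta(x,a)=\Theta(x',a')$, the orbits of $x$ and $x'$ stay within $2\nu$ of each other. So $x=x'$, and then $a=a'$.

For general $N$, apply this argument to $\Pi_0^N$ and $\Pi^N$, with the graph whose edges are the paths of length $N$. Every $\Pi_0^N$-orbit in the resulting set $X$ accumulates on $p$. So every $\Pi_0^N$-orbit in $\Pi_0^iX$ accumulates on $\Pi_0^ip$, and the compact sets $\Pi_0^iX$, $0\le i<N$, are pairwise disjoint. Extend $\Theta$ to their union by $\Theta(\Pi_0^ix,a)=\Pi^i\Theta(x,a)$. The extension satisfies both conjugacy relations. It is injective by expansivity if $\nu$ is small, and $I\circ\Theta$ changes by $O(\eps)$ in $C^k$. The entropies for $\Pi_0$ are those for $\Pi_0^N$ divided by $N$. Adjusting the constants gives the stated bounds.

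Finally we prove optimality. For $j\in\{-1,0,1\}$ define
\[
\Pi_\eps(x,y,z)=\big(\tfrac14x+j,\ 4(y+j),\ z+\eps j\big)\quad\text{on }\big\{|x|<\tfrac32,\ |y+j|<\tfrac38\big\}\subset\R^3 .
\]
This map is reversible for $R(x,y,z)=(y,x,z)$. For $\eps=0$ it has the integral $I=z$, and the maximal invariant set in $\{z=0\}$ is a symmetric horseshoe of entropy $\log3$ that contains the origin.

Consider an orbit of $\Pi_\eps$ that stays in $\{|z|\le\delta\}$. The partial sums of its symbols $j$ remain in a set of $M=\lfloor2\delta/\eps\rfloor+1$ consecutive integers. The number of such words grows at most at the rate $1+2\cos(\pi/(M+1))$, the largest eigenvalue of the tridiagonal $M\times M$ matrix of ones. The fiber maps are translations and add no entropy. So every compact invariant set in $\{|z|\le\delta\}$ has entropy at most $\log3-c(\eps/\delta)^2$. This applies to $\Theta(X\times\{0\})$ for any $X$ and $\Theta$ as in the theorem.
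\end{proof}

\section{Local normal forms}\label{s:nf}

We write $\Pi$ in cross coordinates, as in \cite{hl,hlt}. To keep the reversibility exact, we take the midpoint $\hat z=(z+\bar z)/2$ as the independent central variable.

\begin{lemma}\label{l:cross}
Fix $\lambda_0<\lambda<1$ and $t\ge2$. Consider maps $G:(x,y,z)\mapsto(\bar x,\bar y,\bar z)$ on a fixed ball about $0\in\R^n\times\R^n\times\R^d$, with a common $C^t$ bound. Suppose that $G(0)$ is sufficiently small, and that $DG(0)$ is sufficiently close to a linear map
\[
(x,y,z)\mapsto(A^sx+B^sz,\ A^uy+B^uz,\ z),\qquad\|A^s\|,\|(A^u)^{-1}\|\le\lambda_0 .
\]
Then there is a uniform $b_0>0$ such that the part of the graph of $G$ near the origin with $|x|,|\bar y|,|\hat z|\le b_0$ is given by
\begin{equation}\label{e:cross}
\bar x=G^s(x,\bar y,\hat z),\qquad y=G^u(x,\bar y,\hat z),\qquad\bar z-z=G^c(x,\bar y,\hat z).
\end{equation}
These functions are uniformly bounded in $C^t$. The functions $G^s$ and $G^u$ are $\lambda$-Lipschitz in $(x,\bar y)$ for the norm $\max(|x|,|\bar y|)$.
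\end{lemma}

\begin{proof}
The derivative at $0$ of $(x,y,z)\mapsto(x,\bar y,\hat z)$ has a uniformly bounded inverse, so the inverse function theorem applies uniformly. For the linear map, the derivatives of $G^s$ and $G^u$ in $(x,\bar y)$ are $(A^s,0)$ and $(0,(A^u)^{-1})$. The Lipschitz bound follows by continuity.
\end{proof}

Let $D$ be the closed unit ball of $\R^n$. In each of our two settings we construct charts $\Phi_\omega$, $\omega\in\Sigma$, with
\begin{equation}\label{e:sym}
R\,\Phi_\omega(x,y,z)=\Phi_{\omega^*}(y,x,z).
\end{equation}
We also construct functions $G_\omega^s,G_\omega^u:D\times D\times\R^d\to D$ and $G^c_\omega:D\times D\times\R^d\to\R^d$, periodic in the last variable. For $|\hat z|\le b$, the relations \eqref{e:cross} will imply $\Pi\,\Phi_\omega(x,y,z)=\Phi_{\sigma\omega}(\bar x,\bar y,\bar z)$. The following will hold, with $\lambda<1$ and $M$ fixed and $\eps'$ small.
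\begin{enumerate}[(N1)]
\item $G^s_\omega$ and $G^u_\omega$ are $\lambda$-Lipschitz in $(x,\bar y)$.
\item $\|G_\omega^{s}\|_{\ell+1},\|G_\omega^{u}\|_{\ell+1}\le M$ and $\|G_\omega^c\|_{\ell+1}\le\eps'$.
\item If $l\ge1$ and $\omega_i=\omega'_i$ for $|i|<l$, then $\|G^{s,u}_\omega-G^{s,u}_{\omega'}\|_0\le M\lambda^l$ and $\|G^c_\omega-G^c_{\omega'}\|_0\le\eps'\lambda^l$.
\item $G^s_{(\sigma\omega)^*}(\bar y,x,\hat z)=G^u_\omega(x,\bar y,\hat z)$ and $G^c_{(\sigma\omega)^*}(\bar y,x,\hat z)=-G^c_\omega(x,\bar y,\hat z)$.
\end{enumerate}

The procedure is the same in both settings. We apply Lemma~\ref{l:cross} to $G_\omega=\Phi_{\sigma\omega}^{-1}\Pi\,\Phi_\omega$, restrict to $|x|,|\bar y|\le\rho$ and $|\hat z|\le2b$, and rescale $x$ and $y$ by $\rho$. Then we replace the argument $\hat z$ by $\kappa(\hat z)$. Here $\kappa$ is a fixed smooth periodic map from $\R^d$ to $\{|\hat z|\le2b\}$ that equals the identity on $\{|\hat z|\le b\}$, and $b<\frac18$.

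By \eqref{e:sym} and reversibility, $G_{(\sigma\omega)^*}$ maps $(\bar y,\bar x,\bar z)$ to $(y,x,z)$ exactly when $G_\omega$ maps $(x,y,z)$ to $(\bar x,\bar y,\bar z)$. This gives (N4), which survives the rescaling and the insertion of $\kappa$.

In both settings there is an invariant splitting with stable and unstable bundles $E^s,E^u$, which $R$ interchanges. We use a smooth adapted metric, in which $E^s$ is contracted and $E^u$ is expanded in one step. Adding to it its pull-back by $R$, we may assume that $R$ is an isometry.

\subsection{Near a homoclinic tangle}

The manifolds $W^s(p_a)$ and $W^u(p_a)$ for $\Pi$ depend on $a$ smoothly, to any prescribed finite order, and the local stable manifolds foliate $W^{cs}_{\rm loc}=\bigcup_aW^s_{\rm loc}(p_a)$ \cite{hps}. Strong transversality says that $TW^u(p_0)\oplus TW^{cs}=TS$ at $q_0$.

A vector tangent at $q_0$ to both $W^u(p_0)$ and $\Fix R$ is also tangent to $W^s(p_0)$, and so it vanishes. By the dimension count, $W^u(p_0)$ is transverse to $\Fix R$ in $S$. We obtain a family $q_a\in W^u(p_a)\cap\Fix R$, and $q_a\in W^s(p_a)$ by symmetry. Put $q^i_a=\Pi^iq_a$, so that $Rq_a^i=q_a^{-i}$.

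In coordinates $(x,a)$ on $W^{cs}_{\rm loc}$ the map $\Pi$ has the form $(A(x,a),a)$, where $A(0,a)=0$ and $A$ contracts in $x$. Differentiate the recursion for $q^i_a$ repeatedly in $a$. Induction on the order of the derivative gives $\lambda_*<1$ with
\begin{equation}\label{e:conv}
q^i_a-p_a=O(\lambda_*^{|i|})\quad\text{in }C^{\ell+2}\text{ as a function of }a .
\end{equation}

On the compact set $\{p_0\}\cup\{q_0^i\}_{i\in\Z}$ we have the invariant splitting $E^s\oplus E^u\oplus E^c$. Here $E^s=TW^s(p_0)$, $E^u=TW^u(p_0)$, and $E^c$ is tangent to the families $q^i_a$ and $p_a$. The splitting is continuous at $p_0$ by \eqref{e:conv} and the inclination lemma.

Write $q_a^o=p_a$ and $-o=o$. For $i\in\Z\cup\{o\}$ choose an isometry $e_i^s:\R^n\to E^s(q_0^i)$, put $e^u_i=DR\,e^s_{-i}$, and define
\[
\Phi_i(x,y,z)=\exp_{q^i_0}\!\big(e_i^sx+e_i^uy+\exp_{q_0^i}^{-1}q_z^i\big).
\]
These charts have a uniform size and uniform $C^{\ell+2}$ bounds. For $\omega\in\Sigma_T$, with $T=2N$, use $\Phi_i$ if the path is at $v_i$ at time zero and $|i|<N$. Use $\Phi_o$ if it is at $o$. Then \eqref{e:sym} holds. The map $G_\omega$ depends only on the edge at time zero, which gives (N3).

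Except for the two edges $v_{N-1}\to o$ and $o\to v_{-N+1}$, we have $G_\omega(0,0,z)=(0,0,z)$ and $DG_\omega(0)=\mathrm{diag}(A^s,A^u,\id)$. For these two edges, the first identity holds up to $O(\lambda_*^N)$ in $C^{\ell+2}$, by \eqref{e:conv}. The second holds up to an error that tends to zero with $1/N$, by continuity of the splitting. So Lemma~\ref{l:cross} applies for large $N$, with constants independent of $N$, and
\[
(G^s_\omega,G^u_\omega,G^c_\omega)(0,0,\hat z)=O(\lambda_*^N)\quad\text{in }C^{\ell+1}.
\]

Fix a small $b\le b_0/2$ and take $\rho=T^{-3}$. Since $\lambda_*^N/\rho\to0$, the rescaled functions $\rho^{-1}G_\omega^{s,u}(\rho x,\rho\bar y,\hat z)$ take values in $D$ and are bounded in $C^{\ell+1}$ uniformly in $T$. The function $G^c_\omega(\rho x,\rho\bar y,\hat z)$ is $O(\rho)$ in $C^{\ell+1}$. Thus (N1)--(N4) hold with $\eps'=CT^{-3}$. For the edge $0$ all three functions vanish at $x=\bar y=0$.

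\subsection{Near a hyperbolic set}

The bundle $E^s$ is H\"older continuous and $\Sigma$ is totally disconnected. So we can choose isometries $e^s_\omega:\R^n\to E^s(\pi\omega)$ that are H\"older in $\omega$. Put $e^u_\omega=DR\,e^s_{\omega^*}$. Let $e^c_\omega$ be the right inverse of $dI$ at $\pi\omega$ with values in $(\ker dI)^\perp$. Start from the chart
\[
(x,y,z)\mapsto\exp_{\pi\omega}(e^s_\omega x+e^u_\omega y+e^c_\omega z)
\]
and replace its last coordinate by $I$. The resulting charts $\Phi_\omega$ are H\"older in $\omega$ and satisfy \eqref{e:sym} and $I\circ\Phi_\omega=z$. If $\pi\omega=\pi\omega'$, the two charts differ by orthogonal transformations of $x$ and of $y$.

For $\Pi=\Pi_0$ we have $G_\omega(0)=0$, and $DG_\omega(0)$ has the form required in Lemma~\ref{l:cross}. So the lemma applies for small $\eps$, with $t=\ell+1=k+7d+5$. For $|x|,|\bar y|\le\rho$ and $|\hat z|\le2b$ we have
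\[
|G^{s,u}_\omega|\le\lambda\rho+Cb+C\eps .
\]
Fix $\rho$ small compared with $\nu$, and then $b$ small compared with $\rho$. For small $\eps$ the right-hand side is at most $\rho$. Finally,
\[
\bar z-z=(I\circ\Pi-I\circ\Pi_0)(\Phi_\omega(x,y,z)),
\]
and $I\circ\Pi-I\circ\Pi_0=O(\eps)$ in $C^{\ell+1}$. This and the H\"older continuity of the charts give (N2) and (N3) with $\eps'=C\eps$, after increasing $\lambda<1$ if necessary.

\section{Center laminations}\label{s:cl}

Center laminations near reversible tangles were constructed in \cite{hl,hlt}. We need more derivatives, and constants that do not depend on the graph. A graph transform provides both.

\begin{proposition}\label{p:lam}
Assume (N1)--(N4). There are $\eps_0,C>0$ and $\theta<1$, depending only on $\lambda,M,\ell,n,d$, such that the following holds for $\eps'\le\eps_0$. There are a reversible cocycle $(f_\omega)$ of class $(\ell,C\eps',\theta)$ and periodic functions $x_\omega,y_\omega:\R^d\to D$, bounded by $C$ and continuous in $\omega$ in $C^\ell$, with $x_{\omega^*}=y_\omega$. For every $z$ and $\bar z=f_\omega(z)$, the points
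\[
(x_\omega(z),y_\omega(z),z)\quad\text{and}\quad(x_{\sigma\omega}(\bar z),y_{\sigma\omega}(\bar z),\bar z)
\]
satisfy the relations \eqref{e:cross} for $G_\omega$.
\end{proposition}

\begin{proof}
Consider families $\xi=(x_\omega,y_\omega)_{\omega\in\Sigma}$ of periodic $C^{\ell+1}$ functions with values in $D$, whose derivatives of order $t$ are bounded by $K_t$ for $1\le t\le\ell+1$. The $K_t$ are chosen below. For small $\eps'$, the equation
\[
\bar z-z=G^c_\omega\big(x_\omega(z),y_{\sigma\omega}(\bar z),\hat z\big),\qquad\hat z=\tfrac12(z+\bar z),
\]
can be solved uniquely for either of $z,\bar z$ in terms of the other. It defines a diffeomorphism $\bar z=f_\omega(z)$ with $|f_\omega^{\pm1}|_{\ell+1}\le C_K\eps'$, where $C_K$ depends on the $K_t$. Define a new family $\mathcal T\xi=(\tilde x_\omega,\tilde y_\omega)$ by
\[
\tilde x_{\sigma\omega}(\bar z)=G^s_\omega\big(x_\omega(z),y_{\sigma\omega}(\bar z),\hat z\big),\qquad
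\tilde y_\omega(z)=G^u_\omega\big(x_\omega(z),y_{\sigma\omega}(\bar z),\hat z\big).
\]
By the chain rule, (N1) and (N2), the derivatives of order $t$ of the new functions are bounded by
\[
\lambda K_t+F_t(K_1,\dots,K_{t-1})+C_K\eps' ,
\]
where $F_t$ is a polynomial whose coefficients depend only on $M$ and $t$. Choose the $K_t$ successively so that $\lambda K_t+F_t+1\le K_t$, and then take $\eps'$ small. Then $\mathcal T$ preserves our set of families.

Changing $\xi$ by $\Delta$ in the supremum norm changes $f_\omega^{\pm1}$ by at most $C\eps'\Delta$, and it changes $\mathcal T\xi$ by at most $(\lambda+C\eps')\Delta$. Fix $\lambda<\lambda'<\lambda_1<1$ and assume $\lambda+C\eps'\le\lambda'$. The iterates $\mathcal T^j0$ converge uniformly. By interpolation they converge in $C^\ell$, as do the associated maps $f_\omega$. The limit satisfies the required relations.

Let $\Delta_l(\xi)$ be the supremum of the $C^0$ distance between the functions at $\omega$ and at $\omega'$, over pairs that agree for $|i|<l$. The new functions at $\omega$ involve only the data at $\sigma^{-1}\omega$, $\omega$ and $\sigma\omega$. So (N3) and the preceding estimate give
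\[
\Delta_l(\mathcal T\xi)\le\lambda'\Delta_{l-1}(\xi)+C\lambda^{l-1}\qquad(l\ge2).
\]
Since always $\Delta_l\le2$, induction gives $\Delta_l(\mathcal T^j0)\le C\lambda_1^l$ for all $j$ and $l$. For such pairs it follows that $\|f_\omega-f_{\omega'}\|_0\le C\eps'\lambda_1^l$. We interpolate with the $C^{\ell+1}$ bounds and let $j\to\infty$. This gives the H\"older estimates in $C^\ell$, with $\theta=\lambda_1^{1/(\ell+1)}$.

Finally, suppose that $x_{\omega^*}=y_\omega$ for all $\omega$. By (N4), the equation defining $f_{(\sigma\omega)^*}$ is the one defining $f_\omega$ with $z$ and $\bar z$ interchanged. Hence $f_{(\sigma\omega)^*}=f_\omega^{-1}$ and $\tilde x_{\omega^*}=\tilde y_\omega$. The zero family has this symmetry, and therefore so does the limit.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{p:model1} and~\ref{p:model2}]
In the rescaled charts of Section~\ref{s:nf}, put
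\[
E_\omega(z)=\Phi_\omega(x_\omega(z),y_\omega(z),z),\qquad|z|\le b .
\]
If $|z|,|f_\omega(z)|\le b$, then $\kappa(\hat z)=\hat z$, and Proposition~\ref{p:lam} gives \eqref{e:model}. The identity $RE_\omega=E_{\omega^*}$ follows from \eqref{e:sym}.

For the tangle, every iterate $\mathcal T^j0$ vanishes at $0^\infty$, so $E_{0^\infty}(z)=p_z$. The image of $E_\omega$ lies within $O(b)$ of the center of its chart. For small $b$ it therefore lies in $S_{\omega_0}$, and its flow segments lie in $\mathcal U$.

For the hyperbolic set, $I\circ E_\omega=\id$ by the choice of charts, and the image of $E_\omega$ lies within $O(\rho)\le\nu$ of $\pi\omega$. The iteration $\mathcal T^j0$ commutes with orthogonal changes of $x$ and $y$ along an orbit. Hence $E_\omega$ and $f_\omega$ depend only on $\pi\omega$.
\end{proof}

\end{document}
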